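\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ND}{ND}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\In}{In}

\title[Realization of nondeterministic directions]{Realization of nondeterministic directions by minimal multidimensional subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

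\begin{abstract}
We determine, in every dimension, the possible sets of nondeterministic directions of an infinite $\Z^d$-subshift: they are the closed subsets of the sphere whose convex hull contains the origin. Each of them is realized by a subshift which is aperiodic, minimal, uniquely ergodic and of zero entropy. In particular, every nonempty compact set of hyperplanes is the set of nonexpansive hyperplanes of a minimal subshift, which solves the realization problem of Boyle and Lind in all dimensions. We also prove that the nondeterministic directions of an aperiodic polytope substitution always span $\R^d$, answering a question of Cabezas.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we study which half-spaces determine the configurations of a subshift $(X,S,\Z^d)$. A unit vector $v$ is \emph{deterministic} if two points of $X$ which agree on $H_v=\{z\colon \ip zv<0\}$ are equal. The other unit vectors are the \emph{nondeterministic directions}, and they form a closed subset $\ND(X)$ of the sphere $\Sph$. This set is a conjugacy invariant. It refines the notion of expansive subspace of M.~Boyle and D.~Lind \cite{BL}: the hyperplane $v^\perp$ is expansive exactly when $v$ and $-v$ are both deterministic.

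Boyle and Lind proved that the nonexpansive hyperplanes of an infinite system form a nonempty compact set, which determines the nonexpansive subspaces of all dimensions. This raises the problem of deciding which compact sets occur. For $d=2$ they realized all of them, except a single line of irrational slope, and M.~Hochman \cite{Ho} settled that case. Later, C.~Zinoviadis \cite{Zi}, in work with P.~Guillon, realized the effectively closed sets of lines by $\Z^2$-subshifts of finite type. These theorems are planar, and they do not distinguish the two sides of a line. They do not solve the problem for minimal systems either, since the set may shrink in a minimal subsystem. In higher dimension, the set is known for algebraic actions \cite{ELMW}.

The one-sided notion, introduced by P.~Guillon, J.~Kari and C.~Zinoviadis \cite{GKZ}, is the one needed in several applications. It appears in the work of V.~Cyr and B.~Kra on Nivat's conjecture \cite{CK}. C.~Cabezas \cite{Ca} used it to control the normalizer of substitutive subshifts, whose linear part acts on $\ND(X)$; see \cite{CL,CP} for later work on these homomorphisms. There is one known general restriction. For an infinite subshift, the origin belongs to the convex hull of $\ND(X)$, as shown by S.~Donoso, A.~Maass and S.~Petite \cite{DMP} (see \cite{GKZ} for $d=2$).

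We prove that there is no other restriction, even for minimal systems. For every $d\geq2$,
\[
\{\ND(X)\colon X\text{ is an infinite $\Z^d$-subshift}\}=\{K\subseteq\Sph\colon K\text{ is closed and }0\in\conv(K)\},
\]
and every such $K$ is realized by an aperiodic regular Toeplitz subshift (Theorem \ref{Main}). As a consequence, every nonempty compact set of hyperplanes is the nonexpansive set of a minimal, uniquely ergodic subshift of zero entropy (Corollary \ref{BoyleLind}). To our knowledge, no general realization theorem was available for $d\geq3$, for one-sided directions, or for minimal systems.

Our subshifts are generated by infinitely many changes of scale, each of which acts like a constant-shape substitution with a sliding window. Polytope substitutions are much more rigid. We show that their nondeterministic directions always span $\R^d$ (Theorem \ref{Polytope}). This gives a negative answer to the question that closes \cite{Ca}, and removes the hypothesis on nondeterministic directions from the last theorem of that article (Corollary \ref{Normalizer}).

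The idea of a system that simulates another one at a larger scale, indefinitely, is due to P.~G\'acs \cite{Ga}. It was developed in \cite{DRS} and applied to expansiveness in \cite{Ho,Zi}. In these last two works information travels along the world lines of a reversible cellular automaton. This cannot work when $K$ contains no pair of opposite vectors, because an isolated wire is invisible from both of its sides. We store information on sparse sets whose holes are polytopes with normals close to $K$. These sets are modelled on the Sierpi\'nski patterns of Ledrappier's shift, and they resemble the barriers of subcritical bootstrap percolation \cite{BBPS}. We show that many of them can be superposed with small multiplicity, and that arbitrary computations can be run on them, losing only a summable amount of determinism at each scale.

This article is organized as follows. Section \ref{SecSetting} contains the definitions and some elementary lemmas. In Section \ref{SecScale} we construct one change of scale (Proposition \ref{Step}). We iterate it in Section \ref{SecRealization} to prove Theorem \ref{Main}. Finally, Section \ref{SecPolytope} is devoted to polytope substitutions.

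\section{General setting and notions}\label{SecSetting}

\subsection{Notation and symbolic dynamics}
We fix $d\geq2$. The Euclidean norm is $|\cdot|$, and $B(z,r)$ is the closed ball of $\R^d$. A \emph{subshift} is a closed subset $X\subseteq\mathcal A^{\Z^d}$, with $\mathcal A$ finite, which is invariant under the shifts $(S^nx)_z=x_{z+n}$. It is \emph{aperiodic} if $S^nx\neq x$ for all $x\in X$ and $n\neq0$. Two configurations \emph{agree on} $D\subseteq\R^d$ if they agree on $D\cap\Z^d$. We say that $D$ \emph{codes} $D'$ if any two points of $X$ which agree on $D$ agree on $D'$. A hyperplane is \emph{expansive} if one of its bounded neighborhoods codes $\R^d$.

A configuration $x$ is \emph{Toeplitz} if for every site $z$ there is a finite-index subgroup $\Gamma\leq\Z^d$ such that $x$ is constant on $z+\Gamma$. It is \emph{regular} if a single $\Gamma$ can be made to work for a set of sites of density arbitrarily close to $1$. The orbit closure of such a configuration is a \emph{regular Toeplitz subshift}. It is minimal, uniquely ergodic and of zero entropy (see \cite{Co}).

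\subsection{Nondeterministic directions}
The following facts are standard (see \cite{BL,ELMW}).

\begin{lemma}\label{Coding}
Let $X$ be a subshift and $u\in\Sph$.
\begin{enumerate}
\item The direction $u$ is deterministic if and only if a finite subset of $H_u\cap\Z^d$ codes $\{0\}$. In particular, $\ND(X)$ is closed.
\item If $u$ is deterministic, there is $\gamma_0>0$ such that $B(q,\rho)\cap(q+H_u)$ codes $B(q,\gamma_0\rho)$, for all $q\in\R^d$ and all large $\rho$.
\item The hyperplane $u^\perp$ is expansive if and only if $u$ and $-u$ are deterministic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is deterministic, compactness gives a finite set $E\subseteq H_u\cap\Z^d$ coding $\{0\}$. Conversely, take such a set, with $|e|\leq r$ and $\ip eu\leq-\gamma<0$ on $E$. By induction on $n$, a site $z$ with $\ip{z-q}u<n\gamma$ is coded by $B(z,nr)\cap(q+H_u)$. This proves (1), and (2) with $\gamma_0=1/(2+2r/\gamma)$. If $u$ and $-u$ are deterministic, (1) shows that a thick strip around $u^\perp$ codes a strip thicker by a fixed amount, hence $\R^d$. The converse holds because a half-space contains a translate of every parallel strip.
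\end{proof}

We include a proof of the known restriction.

\begin{proposition}[\cite{DMP,GKZ}]\label{Necessary}
If $X$ is an infinite subshift, then $0\in\conv(\ND(X))$.
\end{proposition}

\begin{proof}
Otherwise there are $p\in\Sph$ and $\varepsilon>0$ such that every $u\in\Sph$ with $\ip up\geq-\varepsilon$ is deterministic. By compactness there are $r,\gamma>0$ such that, for each of these $u$, the set $E_u=\{e\in\Z^d\colon|e|\leq r,\ \ip eu\leq-\gamma\}$ codes $\{0\}$. Fix $\rho>r^2/\gamma$ and put $B_\tau=B(\tau p,\rho+\varepsilon\tau)$ for $\tau\geq0$.

Suppose that $x,y\in X$ agree on $B_0$, and that $\tau$ is the first time at which $B_\tau$ contains a site $z$ with $x_z\neq y_z$. Then $z\in\partial B_\tau$. Since $z$ has just entered the ball, the outer normal $u$ at $z$ satisfies $\ip up\geq-\varepsilon$. The set $z+E_u$ lies in the interior of $B_\tau$, where $x$ and $y$ agree, so $x_z=y_z$, a contradiction. Thus $B_0$ codes arbitrarily large balls. The number of patterns on any finite set is then bounded, and $X$ is finite.
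\end{proof}

\subsection{Convex geometry}
We call a finite set $V\subseteq\Sph$ \emph{spanning} if every nonzero vector has positive scalar product with an element of $V$. In this case
\[
P_V=\{z\in\R^d\colon\ip z\nu<1\text{ for all }\nu\in V\}
\]
is a bounded open polytope which contains the open unit ball. Each $\nu\in V$ lies in the relative interior of a facet whose outer normal is $\nu$. We set $c_d=4+3\sqrt d$.

\begin{lemma}\label{Offset}
For distinct $u,\nu\in\Sph$ there is $e\in\Z^d$ with $\ip eu\leq-2$, $\ip e\nu\geq2$ and $|e|\leq c_d/|u-\nu|$.
\end{lemma}

\begin{proof}
The vector $2(2+\sqrt d)(\nu-u)/|\nu-u|^2$ has scalar product $2+\sqrt d$ with $\nu$ and $-2-\sqrt d$ with $u$. Take a nearest lattice point, and use $|u-\nu|\leq2$.
\end{proof}

\subsection{Boolean circuits}
Each gate of a \emph{circuit} applies a Boolean function to two inputs or earlier gates. The \emph{size} is the number of gates, and the \emph{depth} is the length of a longest path. A map $\{0,1\}^\beta\times\{0,1\}^\beta\to\{0,1\}^\beta$ is \emph{simple} if each output bit depends on at most two input bits. We identify a string with the same string padded with zeros.

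\begin{lemma}\label{Universal}
For $\beta\geq2$ there are an integer $b\geq\beta$ and a map $U\colon(\{0,1\}^b)^3\to\{0,1\}^b$ such that every simple map is $U(\mathtt p,\cdot,\cdot)$ for some \emph{program} $\mathtt p\in\{0,1\}^b$. Moreover $b=O(\beta\log\beta)$, and $U$ has a circuit of size $O(\beta\log\beta)$ and depth $O(\log\beta)$.
\end{lemma}

\begin{proof}
We must deliver prescribed input bits, with repetitions, to $2\beta$ positions. First permute the inputs, so that each required bit stands at the left end of its own interval, of length equal to its multiplicity. Then copy it along this interval: in round $j$, each position keeps its bit or takes the one $2^{j-1}$ places to its left. Then permute again. Permutations are performed by Bene\v s networks \cite{Be}, which have $O(\beta\log\beta)$ switches and depth $O(\log\beta)$. Each of these choices is controlled by one program bit. Four more program bits per output give the truth table to be applied.
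\end{proof}

\section{A change of scale which preserves determinism}\label{SecScale}

Rescaling a subshift does not change its deterministic directions, but it enlarges the coding sets of Lemma \ref{Coding}. In this section we show how to rescale while making both the coding sets and the alphabet smaller. The price is a slight loss in the set of directions to which these small coding sets apply.

\subsection{Rules}

\begin{definition}
A \emph{predictor} on $s$ bits is a nonempty finite set $E\subseteq\Z^d$ together with a circuit computing a map $f\colon(\{0,1\}^s)^E\to\{0,1\}^s$. It \emph{serves} $u\in\Sph$ if $\ip eu\leq-1$ for all $e\in E$. A \emph{rule} $\cR$ is an integer $s\geq1$ together with a finite, possibly empty, set of predictors on $s$ bits. We denote by $X_\cR$ the subshift of all $x\in(\{0,1\}^s)^{\Z^d}$ such that $x_z=f((x_{z+e})_{e\in E})$ for every $z$ and every predictor $(E,f)$ of $\cR$.
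\end{definition}

A direction served by a predictor of $\cR$ is deterministic for $X_\cR$. For an integer $k\geq1$ put
\[
t_k=2^k,\qquad N_k=2^{\lceil k^{3/2}\rceil},\qquad M_k=2^{k^2/3}.
\]
For $C\subseteq\Sph$, let $\mathfrak R_k(C)$ be the set of rules $\cR$ such that:
\begin{itemize}
\item $X_\cR\neq\emptyset$ and $s\leq M_k$;
\item there are at most $t_k^d$ predictors, and each has $E\subseteq B(0,t_k)$, size at most $M_k$ and depth at most $t_k$;
\item every $u\in C$ is served by a predictor.
\end{itemize}
This set is finite. It is nonempty for large $k$: take $s=1$ and $2d$ predictors with output $0$ and $E=\{\pm\lceil\sqrt d\,\rceil e_i\}$, where $(e_i)$ is the canonical basis.

\begin{proposition}\label{Step}
Let $V$ be a spanning set and $0<\delta\leq1$. There is $k(V,\delta)$ such that the following holds for all $k\geq k(V,\delta)$, with $t=t_k$ and $N=N_k$. Let $C,C'\subseteq\Sph$. Assume that $\dist(u,V)\geq\delta$ for all $u\in C$, and that $C'$ contains every unit vector within distance $c_d/t$ of a point of $C$. Then, for every $\cR'\in\mathfrak R_{k+1}(C')$, there are a rule $\cR\in\mathfrak R_k(C)$ and a map $\psi\colon X_{\cR'}\to X_\cR$ with $\psi S^m=S^{Nm}\psi$ for all $m\in\Z^d$, satisfying:
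\begin{enumerate}
\item A fixed group of bits of $\psi(y)_z$, its \emph{address}, records $z\bmod N\Z^d$. The first bit of $\psi(y)_z$ is $z_1\bmod2$.
\item The symbol $\psi(y)_z$ depends only on the $y_m$ with $|m-z/N|\leq10t^2$. Conversely, $y_m$ is determined by the $\psi(y)_z$ with $|m-z/N|\leq10t^2$.
\item Outside an $N\Z^d$-periodic set $\Theta$ of density at most $t^{-3d}$, the configuration $\psi(y)$ depends only on the first bits of the symbols of $y$.
\item There is $c\in\Z^d$ such that $\psi(y)$ does not depend on $y$ on the set $O=c+t^3P_V+N\Z^d$. If the first bits of $y$ and $y'$ differ at every site, then $\psi(y)_z\neq\psi(y')_z$ for all $z\in\Z^d\setminus O$. Moreover $t^3\diam(P_V)\leq N/2$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section. We assume throughout that $k$ is large in terms of $d$, $V$ and $\delta$. The exponents hidden in $t^{O(1)}$ depend only on $d$. Note that $t^{O(1)}=N^{o(1)}$ and that every fixed power of $N$ is $M_k^{o(1)}$. We write $P=P_V$.

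\subsection{Cutting the computation into words}
Put $n=t^{7d+6}$ and $\beta=\lceil M_{k+1}/n\rceil$. Let $b=O(\beta k^2)$ and $U$ be given by Lemma \ref{Universal}. We rewrite the predictors of $\cR'$ using a small number of $b$-bit variables, called \emph{words}.

\begin{claim}\label{Words}
There is a set of $G=t^{O(1)}$ words $g$, with values $y(g,m)\in\{0,1\}^b$ for $y\in X_{\cR'}$ and $m\in\Z^d$, having the following properties. The value $y(g,m)$ is a function of the restriction of $S^my$ to $B(0,2t)$.
\begin{enumerate}
\item[(W1)] Some words are \emph{permanent}, and their values at $m$ determine $y_m$. The value at $m$ of one of them, $g_*$, is the first bit of $y_m$. Every other word $g$ is \emph{auxiliary}. It belongs to one predictor of $\cR'$ and has a number $i(g)\in\{1,\dots,G\}$.
\item[(W2)] An auxiliary word $g$ of the predictor $(E,f)$ has one or three \emph{arguments} $(g',e')$. In each of them, either $g'$ is permanent and $e'\in E$, or $g'$ is an auxiliary word of the same predictor with $i(g')<i(g)$ and $e'=0$. The value $y(g,m)$ is obtained from the values $y(g',m+e')$ of the arguments by copying (one argument) or by applying $U$ (three arguments).
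\item[(W3)] For each permanent word $g$ and each predictor $\pi$, there is an auxiliary word $\pi(g)$ of $\pi$ with $y(\pi(g),m)=y(g,m)$ for all $y$ and $m$.
\end{enumerate}
\end{claim}

\begin{proof}
Split the bits of a symbol into $n$ blocks of at most $\beta$ bits, and add one block containing only the first bit. These blocks are permanent words. In a predictor $(E,f)$, split the gates of each depth into $n$ blocks of at most $\beta$ gates.

The gates of a block read their inputs in at most $J=t^{O(1)}$ blocks, which are blocks of smaller depth or blocks of the symbols at $m+E$. The string of their first inputs is assembled by $J$ successive simple maps, each of which fills in the bits coming from one source block. The same holds for the second inputs, and one more simple map evaluates the gates. The blocks of the output symbol are assembled in the same way. Altogether we use $t^{O(1)}$ simple maps, and their results are the auxiliary words.

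For each of these maps, introduce a permanent word whose value is constantly equal to its program. The map is then an application of $U$, with the program read at some site of $m+E$. For a program word $g$, let $\pi(g)$ be a copy of $g$ read at a site of $m+E$. For the other permanent words, (W3) holds because $y\in X_{\cR'}$.
\end{proof}

For an auxiliary word $g$, let $\In(g)$ be the set of words in its arguments. For a permanent word $g$, let $\In(g)$ be the set of all the $\pi(g)$. In both cases $|\In(g)|\leq(2t)^d$.

\subsection{The region of a word}
Put $R=8t^2N$ and $\kappa=N/(8G)$, so that $\kappa\geq2t$. Each word $g$ will receive a vector $\xi_g\in\Z^d$ with $|\xi_g|\leq\kappa/4$, to be chosen later. We define
\[
Q_g=B(\xi_g,R)\quad\text{if $g$ is permanent},\qquad Q_g=\bigcap_{e\in E}B\bigl(Ne+\xi_g,\,R-i(g)\kappa\bigr)
\]
if $g$ is an auxiliary word of $(E,f)$. All these regions lie in $B(0,9t^2N)$. The value $y(g,m)$ will be stored on a part of $Q_g+Nm$.

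\begin{claim}\label{Regions}
The following holds for every choice of the vectors $\xi_g$.
\begin{enumerate}
\item[(a)] If $(g',e')$ is an argument of $g$ and $z\in Q_g$, then $B(z,t)\subseteq Q_{g'}+Ne'$.
\item[(b)] Let $g$ be permanent and $z=\xi_g-D\nu$, with $\nu\in\Sph$ and $R-t\leq D\leq R$. If the predictor $\pi$ serves $\nu$, then $B(z,t)\subseteq Q_{\pi(g)}$.
\end{enumerate}
\end{claim}

\begin{proof}
In (a), each ball defining $Q_{g'}+Ne'$ is obtained from a ball defining $Q_g$ by moving the center by at most $\kappa/2$ and increasing the radius by at least $\kappa$. Since $t\leq\kappa/2$, the inclusion follows.

For (b), let $e$ belong to the set $E$ of $\pi$. Then $\ip e\nu\leq-1$ and $|e|\leq2t$. As $D\geq4t^2N$,
\[
|z-Ne-\xi_g|^2\leq D^2-2DN+4t^2N^2\leq(D-N/2)^2.
\]
Hence $|z-Ne-\xi_{\pi(g)}|+t\leq R-N/2+\kappa\leq R-G\kappa$.
\end{proof}

Let $\mathcal W$ be the set of points within distance $2t$ of one of the spheres $\partial B(Nm,R-i\kappa)$, where $m\in\Z^d$ and $0\leq i\leq G$. It is $N\Z^d$-periodic, and
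\begin{equation}\label{Walls}
z\in Q_g+Nm\ \text{ and }\ B(z,t)\not\subseteq Q_g+Nm\quad\Longrightarrow\quad B(z,t)\subseteq\mathcal W+\xi_g.
\end{equation}

\subsection{Sparse supported sets}
Put $r_0=c_d/\delta$, so that $r_0\leq t$. A set $\Phi\subseteq\Z^d$ is \emph{supported} if, for all $z\in\Phi$ and $u\in C$, there is $e\in\Z^d$ with $|e|\leq r_0$, $\ip eu\leq-2$ and $z+e\in\Phi$. Unions and integer translates of supported sets are supported. A \emph{hole} is a set $q+\lambda P$ with $q\in\R^d$ and $\lambda>0$.

\begin{claim}\label{Holes}
The complement in $\Z^d$ of a union of holes at mutual distance greater than $2r_0$ is supported.
\end{claim}

\begin{proof}
Let $z$ be outside the holes and $u\in C$. The ball $B(z,r_0)$ meets at most one hole. As $z$ violates one of the inequalities defining this hole, there is $\nu\in V$ such that no point $z+e$ with $\ip e\nu\geq0$ belongs to it. If no hole is met, take any $\nu\in V$. Since $|u-\nu|\geq\delta$, Lemma \ref{Offset} gives the required $e$.
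\end{proof}

\begin{claim}\label{Sparse}
There is a supported $N\Z^d$-periodic set $\Phi$ which contains $\mathcal W\cap\Z^d$ and has density at most $N^{-\alpha}$, where $\alpha>0$ depends only on $V$.
\end{claim}

\begin{proof}
Let $\lambda$ run in decreasing order through the powers of $2$ in $[1,\sqrt N]$. At step $\lambda$, add $N\Z^d$-orbits of holes $q+\lambda P$ which are disjoint from $\mathcal W$ and at distance greater than $2r_0$ from all the holes already chosen, for as long as this is possible. Let $\Phi$ be the set of lattice points outside the chosen holes. It is supported by Claim \ref{Holes}. It remains to estimate its density.

Fix $\Delta\geq1$ with $P\subseteq B(0,\Delta)$. Consider a cube with center $q$ and side $L$, disjoint from $\mathcal W$, where $8(\Delta+2r_0+1)\leq L\leq\sqrt N$. Take a power of two $\lambda$ with $L/(16\Delta)<\lambda\leq L/(8\Delta)$. The hole $q+\lambda P$ lies in $B(q,L/8)$, so it misses $\mathcal W$. By maximality, some chosen hole $H$ of size $\lambda'\geq\lambda$ is within distance $2r_0$ of it. So $H$ has a point $q'$ with $|q'-q|\leq L/4$. The image of $H$ under the homothety with center $q'$ and ratio $\lambda/\lambda'$ is a translate of $\lambda P$, contained in $H$ and in the cube. Therefore the cube contains an open ball of radius $L/(16\Delta)$ which misses $\Phi$. Fix a power of two $I\geq32\Delta\sqrt d$. If the cube is divided into $I^d$ equal cubes, then at least one of them misses $\Phi$.

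Now tile $\R^d$ by the half-open grid cubes whose side is the largest power of $I$ not exceeding $\sqrt N$. Modulo $N\Z^d$, the set $\mathcal W$ is made of the neighborhoods of $G+1$ spheres of radius at most $R$. So the cubes meeting $\mathcal W$ have density $O(GR^{d-1}\sqrt N/N^d)=t^{O(1)}N^{-1/2}$. In each of the other cubes we subdivide repeatedly, until the side is bounded in terms of $V$ and $\delta$. Each subdivision discards a proportion at least $I^{-d}$ of what remains, and there are $\frac12\log_IN-O(1)$ subdivisions. The claim follows.
\end{proof}

We now choose the vectors $\xi_g$. Put $\Phi_g=\Phi+\xi_g$ and $\Theta=\bigcup_g\Phi_g$.

\begin{claim}\label{Multiplicity}
The vectors $\xi_g$ can be chosen so that every site belongs to fewer than $t$ of the sets $\Phi_g$.
\end{claim}

\begin{proof}
Choose them independently and uniformly in $B(0,\kappa/4)\cap\Z^d$. This set has at least $N^d/t^{O(1)}$ points, which are distinct modulo $N\Z^d$. So a given site belongs to $\Phi_g$ with probability at most $t^{O(1)}N^{-\alpha}\leq1/(2G)$. It belongs to $t$ of these sets with probability at most $\binom Gt(2G)^{-t}\leq2^{-t}<N^{-d}$. By periodicity there are only $N^d$ sites to consider.
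\end{proof}

The density of $\Theta$ is at most $GN^{-\alpha}$. This is smaller than $t^{-3d}$, and smaller than the inverse of the number of lattice points in $t^3P$. Hence there is $c\in\Z^d$ such that $O=c+t^3P+N\Z^d$ misses $\Theta$. For large $k$ we have $t^3\diam(P)\leq N/2$, so $\Z^d\setminus O$ is supported by Claim \ref{Holes}. Define
\[
\Omega_g=\Phi_g\cup\bigcup_{g'\colon g\in\In(g')}\Phi_{g'}\quad\text{for }g\neq g_*,\qquad\Omega_{g_*}=\Z^d\setminus O.
\]
All these sets are supported and $N\Z^d$-periodic. For every $g$, including $g_*$, the set $\Omega_g$ contains $\Phi_g$, and it contains $\Phi_{g'}$ whenever $g\in\In(g')$.

\subsection{The encoding and its predictors}

\begin{proof}[Proof of Proposition \ref{Step}]
We say that the pair $(g,m)$ is \emph{stored at} $z$ if
\[
z\in\Omega_g\cap(Q_g+Nm).
\]
By Claim \ref{Multiplicity}, a site belongs to $\Omega_g$ for at most $1+t(1+(2t)^d)$ words $g$. Each of them occurs with $O(t^{2d})$ values of $m$. So at most $\ell=t^{3d+2}$ pairs are stored at any site. We order the pairs stored at each site, in a way compatible with the translations $(z,m)\mapsto(z+Nm',m+m')$.

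The symbol $\psi(y)_z$ consists of the address of $z$, written in binary and starting with the parity of $z_1$, followed by $\ell$ \emph{registers} of $b$ bits. The registers contain the values $y(g,m)$ of the pairs stored at $z$, in order. Unused registers contain $0$.

The relation $\psi S^m=S^{Nm}\psi$ and property (1) are clear. The first half of (2) follows from $Q_g\subseteq B(0,9t^2N)$ and $9t^2+2t\leq10t^2$. For the second half, a permanent pair $(g,m)$ is stored at all the sites of $Q_g+Nm$ within distance $2t$ of its boundary. Outside $\Theta$ only $g_*$ can be stored, which gives (3). Nothing is stored on $O$, and some pair $(g_*,m)$ is stored at each site outside $O$. This gives (4).

It remains to define $\cR$. Let $C_0$ be a maximal $1/t$-separated subset of $C$. It has $O(t^{d-1})\leq t^d$ elements. For $u\in C_0$ put
\[
E_u=\{e\in\Z^d\colon|e|\leq t,\ \ip eu\leq-2\}.
\]
A predictor with set $E_u$ serves every unit vector within distance $1/t$ of $u$. So it is enough to construct such a predictor, satisfied by all the $\psi(y)$, for each $u\in C_0$.

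\begin{claim}\label{Prediction}
Let $u\in C_0$, and let $(g,m)$ be stored at $z$. Then $y(g,m)$ is equal to a register of a site of $z+E_u$, or to the image under $U$ of three such registers. These registers can be chosen independently of $y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Prediction}]
By periodicity we may assume that $m=0$. Suppose first that $B(z,t)\subseteq Q_g$. Since $\Omega_g$ is supported, it meets $z+E_u$. So $(g,0)$ is stored at a site of $z+E_u$.

Otherwise, \eqref{Walls} shows that $z+E_u\subseteq\Phi_g$. Hence $z+E_u\subseteq\Omega_g$, and $z+E_u\subseteq\Omega_{g'}$ for every $g'\in\In(g)$. If $g$ is auxiliary, Claim \ref{Regions}(a) shows that all its arguments are stored at every site of $z+E_u$, and we conclude by (W2).

Finally, let $g$ be permanent. Write $z=\xi_g-D\nu$ with $\nu\in\Sph$ and $R-t\leq D\leq R$. There are two cases.

If $|\nu-u|\geq c_d/t$, Lemma \ref{Offset} gives $e\in E_u$ with $\ip e\nu\geq2$. Then $|z+e-\xi_g|^2\leq D^2-4D+t^2\leq R^2$. So $(g,0)$ is stored at $z+e$.

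If $|\nu-u|<c_d/t$, then $\nu\in C'$, and a predictor $\pi$ of $\cR'$ serves $\nu$. By Claim \ref{Regions}(b), the pair $(\pi(g),0)$ is stored at every site of $z+E_u$. Its value is $y(g,0)$ by (W3).
\end{proof}

By periodicity, the choices in Claim \ref{Prediction} can be made to depend only on $u$, on the address of $z$ and on the number of the register to be filled. The circuit for $u$ works as follows. It reads the address of one fixed site of $z+E_u$. From this address it computes, by tables, the address of $z$ and $t^{O(1)}$ selection signals. For each of the $\ell$ registers, it uses these signals to select three words among the $\ell|E_u|$ available registers. It then outputs the first of them, or their image under $U$, or $0$.

The tables use at most $N^{2d}$ gates. The selections use $O(\ell^2t^db)$ gates, and the copies of $U$ use $O(\ell\beta k^2)$ gates. The total size is therefore at most
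\[
N^{2d}+t^{7d+5}\beta\leq N^{2d}+t^{7d+5}+M_{k+1}/t\leq M_k,
\]
because $M_{k+1}/t=2^{(1-k)/3}M_k$. The number of bits of a symbol, $d\log_2N+\ell b$, satisfies the same bound. The depth is $O(k^2)\leq t$. These predictors form a rule $\cR$ with $\psi(X_{\cR'})\subseteq X_\cR$. In particular $X_\cR\neq\emptyset$, and $\cR\in\mathfrak R_k(C)$.
\end{proof}

\section{Realization of sets of nondeterministic directions}\label{SecRealization}

We now iterate Proposition \ref{Step}. Every direction outside $K$ will be served at some level, so it will be deterministic. The holes in Proposition \ref{Step}(4) will make the directions of $K$ nondeterministic.

\begin{theorem}\label{Main}
Let $d\geq2$ and $K\subseteq\Sph$. The following statements are equivalent:
\begin{enumerate}
\item $K=\ND(X)$ for some infinite $\Z^d$-subshift $X$.
\item $K$ is closed and $0\in\conv(K)$.
\item $K=\ND(X)$ for some aperiodic regular Toeplitz $\Z^d$-subshift $X$.
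\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{Coding} and Proposition \ref{Necessary}. We assume (2) and prove (3).

\smallskip
\emph{Step 1: The parameters.} Let $(w_i)_{i\geq1}$ be a dense sequence in $K$, with repetitions allowed. For every $v\in\Sph$ there is $w\in K$ with $\ip wv\geq0$. So there are unit vectors arbitrarily close to $K$ having positive scalar product with $v$. By compactness, for each $j\geq1$ there is a spanning set $V_j$ which contains $w_1,\dots,w_j$ and whose elements are within distance $2^{-j-1}$ of $K$. Put $P_j=P_{V_j}$, and choose $\theta_j>0$ such that
\begin{equation}\label{Facet}
B(w,\theta_j)\cap(w+H_w)\subseteq P_j\qquad\text{for all }w\in V_j.
\end{equation}
Take integers $k_1<k_2<\cdots$ with $k_j\geq k(V_j,2^{-j-1})$ and $\theta_j2^{k_j}\geq18j$, and with $k_1$ large in terms of $d$. For $k_j\leq k<k_{j+1}$, put
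\[
C_k=\{u\in\Sph\colon\dist(u,K)\geq2^{-j}+2c_d2^{-k}\}.
\]
The points of $C_k$ are at distance at least $2^{-j-1}$ from $V_j$. The set $C_{k+1}$ contains every unit vector within distance $c_d/t_k$ of a point of $C_k$. The union of the $C_k$ is $\Sph\setminus K$.

\smallskip
\emph{Step 2: The subshift.} For $k_j\leq k<k_{j+1}$, Proposition \ref{Step} with $V=V_j$ gives a map $\mathfrak R_{k+1}(C_{k+1})\to\mathfrak R_k(C_k)$. An inverse limit of nonempty finite sets is nonempty. So there are rules $\cR_k\in\mathfrak R_k(C_k)$ and maps $\psi_k\colon X_{\cR_{k+1}}\to X_{\cR_k}$ as in the proposition, for all $k\geq k_1$. Put
\[
\Psi_k=\psi_{k_1}\circ\cdots\circ\psi_{k-1},\qquad\Lambda_k=N_{k_1}\cdots N_{k-1},
\]
so that $\Psi_kS^m=S^{\Lambda_km}\Psi_k$. The sets $\bigcup_{n\in\Z^d}S^n\Psi_k(X_{\cR_k})$ form a decreasing sequence of nonempty subshifts. Let $X$ be a minimal subshift of their intersection.

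Since $\sum_{i<k}10t_i^2\leq4t_k^2$, Proposition \ref{Step}(2) gives the following.
\begin{itemize}
\item[$(*)$] The symbol $\Psi_k(y)_z$ depends only on the $y_m$ with $|m-z/\Lambda_k|\leq4t_k^2$. Conversely, $y_m$ is determined by the $\Psi_k(y)_z$ with $|m-z/\Lambda_k|\leq4t_k^2$.
\end{itemize}
Also, every point of $X$ has a shift of the form $\Psi_{k+1}(y)$ with $y$ in the image of $\psi_{k+1}$. For such a $y$, the first bit of $y_m$ is $m_1\bmod2$.

\smallskip
\emph{Step 3: $X$ is aperiodic and $\ND(X)\subseteq K$.} Suppose that $S^n\Psi_k(y)$ and $S^{n'}\Psi_k(y')$ agree on a translate of $H_u$. We claim that $n'=n+\Lambda_km$ for some $m\in\Z^d$, and that $y$ and $S^my'$ agree on a translate of $H_u$. This is trivial for $k=k_1$. To pass from $k$ to $k+1$, apply the case $k$ to the configurations $\psi_k(y)$ and $\psi_k(y')$. Their addresses show that the resulting vector $m$ lies in $N_k\Z^d$, and Proposition \ref{Step}(2) decodes the agreement on a smaller half-space.

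It follows that, for $x=S^n\Psi_k(y)\in X$, the class of $n$ modulo $\Lambda_k\Z^d$ depends only on $x$, and it does so continuously. A period of $x$ thus lies in $\Lambda_k\Z^d$ for all $k$, so $X$ is aperiodic.

Let $u\notin K$, and take $k$ with $u\in C_k$. Suppose that two points $S^n\Psi_k(y)$ and $S^{n'}\Psi_k(y')$ of $X$ agree on $H_u$. Since $u$ is deterministic for $X_{\cR_k}$, the claim gives $y=S^my'$. So the two points are equal.

\smallskip
\emph{Step 4: $K\subseteq\ND(X)$.} As $\ND(X)$ is closed, it is enough to treat $w=w_i$. Let $j\geq i$, and write $k=k_j$, $t=t_k$ and $\Lambda=\Lambda_k$. Take $x=\Psi_{k+1}(y)\in X$ as at the end of Step 2. The first bits of $y$ and $y'=S^{e_1}y$ differ at every site. The point $x'=\Psi_{k+1}(y')$ is a shift of $x$, so it belongs to $X$.

Apply Proposition \ref{Step}(4) to $\psi_k$, and put $q=c+t^3w$. The configurations $\psi_k(y)$ and $\psi_k(y')$ agree on $c+t^3P_j$. By \eqref{Facet}, this set contains $B(q,18jt^2)\cap(q+H_w)$. They differ at a lattice point nearest to $q+\sqrt d\,w$, since such a point is outside $O$. This point is within distance $2\sqrt d\leq t^2$ of $q$.

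Put $q'=\Lambda(q-5t^2w)$ and $\rho=9jt^2\Lambda$. By $(*)$, the points $x$ and $x'$ agree on $B(q',\rho)\cap(q'+H_w)$, and they differ at some site of $B(q',10t^2\Lambda)$. The radius of this last ball is $10\rho/(9j)$. As $j$ is arbitrarily large, Lemma \ref{Coding}(2) shows that $w\in\ND(X)$.

\smallskip
\emph{Step 5: $X$ is regular Toeplitz.} Let $x=\Psi_{k+1}(y)$ as at the end of Step 2, and let $\Theta$ be the set given by Proposition \ref{Step}(3) for $\psi_k$. The first bits of $y$ are $2\Z^d$-periodic, so $\psi_k(y)$ is $2N_k\Z^d$-periodic outside $\Theta$. By $(*)$, the configuration $x$ is constant on $z+2\Lambda_{k+1}\Z^d$ whenever $B(z/\Lambda_k,4t_k^2)$ misses $\Theta$. The other sites form a $\Lambda_{k+1}\Z^d$-periodic set of density at most $(9t_k^2)^dt_k^{-3d}=(9/t_k)^d$.

Thus every point of $X$ is periodic outside a set of arbitrarily small density. For an invariant probability measure on $X$, the class modulo $\Lambda_{k+1}\Z^d$ defined in Step 3 is uniformly distributed. So the origin lies in the exceptional set of level $k$ with probability at most $(9/t_k)^d$. Hence almost every point is periodic at the origin and, by invariance, at every site. Such a point is a regular Toeplitz configuration, and its orbit is dense in $X$.
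\end{proof}

\begin{corollary}\label{BoyleLind}
Let $d\geq2$. Every nonempty compact set of hyperplanes of $\R^d$ is the set of nonexpansive hyperplanes of an aperiodic, minimal, uniquely ergodic $\Z^d$-subshift of zero entropy.
\end{corollary}

\begin{proof}
The unit normals to these hyperplanes form a nonempty closed symmetric set $K$. Apply Theorem \ref{Main} and Lemma \ref{Coding}(3).
\end{proof}

\section{Precisions on polytope substitutions}\label{SecPolytope}

Theorem \ref{Main} provides minimal aperiodic subshifts with only two nondeterministic directions, in any dimension. We show that this cannot happen for the polytope substitutions of \cite{Ca}. The reason is that all their deterministic directions have coding sets in one fixed ball.

A \emph{constant-shape substitution} $\zeta$ is given by an expanding integer matrix $L$, a set $F\ni0$ of representatives of $\Z^d/L\Z^d$, and maps $p_f\colon\mathcal A\to\mathcal A$ for $f\in F$. It acts by $\zeta(x)_{Lm+f}=p_f(x_m)$, and it maps its subshift $X_\zeta$ into itself. As in \cite{Ca}, the supports $F_n=F+LF+\dots+L^{n-1}F$ are assumed to form a F\o lner sequence. The \emph{digit tile} is the compact set $T=\{\sum_{i\geq1}L^{-i}f_i\colon f_i\in F\}$. One says that $\zeta$ is a \emph{polytope substitution} if $\conv(T)$ is a polytope and $p_f$ is bijective for every vertex $f$ of $\conv(F)$.

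\begin{theorem}\label{Polytope}
If $\zeta$ is an aperiodic primitive polytope substitution, then $\ND(X_\zeta)$ contains $d$ linearly independent vectors.
\end{theorem}

We use the following reduction from \cite[Section 5]{Ca}, which rests on \cite{SW}. After replacing $\zeta$ by a power, $\conv(F)$ has nonempty interior, and each of its facet normals is an eigenvector of the transpose $L^*$ with positive eigenvalue.

For $u\in\Sph$, let $\sigma(u)$ be the cone of inward normals to the face of $\conv(F)$ on which $\ip\cdot u$ is minimal. It is generated by facet normals, so it is rational and $L^*\sigma(u)=\sigma(u)$. The vector $u$ lies in its relative interior. Put $r=\max(1,\diam T)$. The next lemma sharpens the description of $\ND(X_\zeta)$ by normal cones given in \cite{Ca}.

\begin{lemma}\label{Radius}
If $B(0,r)\cap H_u$ does not code $\{0\}$ for $X_\zeta$, then $\sigma(u)\cap\Sph\subseteq\ND(X_\zeta)$.
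\end{lemma}

\begin{proof}
Write $\sigma=\sigma(u)$, and let $f$ be a vertex of the corresponding face. Put $a_n=\sum_{i=0}^{n-1}L^if$ and $a=\sum_{i\geq1}L^{-i}f$, so that $L^{-n}a_n\to a$. Since $L^*\sigma=\sigma$, the point $a_n$ minimizes $\ip\cdot v$ on $F_n$ for every $v\in\sigma$.

Suppose that $\tau=\sum_{i\geq1}L^{-i}f_i\in T$ satisfies $\ip\tau u\leq\ip au$. Then each $f_i$ minimizes on $F$ the scalar product with $(L^*)^{-i}u$, which is in the relative interior of $\sigma$. So $f_i-f\in\sigma^\perp$. As $\sigma^\perp$ is $L$-invariant, we get $a-\tau\in\sigma^\perp$.

Now let $x,y\in X_\zeta$ agree on $B(0,r)\cap H_u$, with $x_0\neq y_0$. Let $(x',y')$ be an accumulation point of $(S^{a_n}\zeta^n(x),S^{a_n}\zeta^n(y))$. Since $p_f$ is bijective, $x'_0\neq y'_0$. Suppose that $x'_z\neq y'_z$. For infinitely many $n$ we can write $z+a_n=L^nm_n+h_n$, with $h_n\in F_n$ and $x_{m_n}\neq y_{m_n}$. Note that $L^{-n}h_n\in T$. Along a subsequence, $L^{-n}h_n$ tends to some $\tau\in T$, and $m_n$ is constantly equal to $m=a-\tau$. Then $|m|\leq r$ and $x_m\neq y_m$, so $\ip mu\geq0$. By the previous paragraph, $m\in\sigma^\perp$. Hence, for every $v\in\sigma$,
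\[
\ip zv=\ip{L^nm}v+\ip{h_n-a_n}v\geq0.
\]
So $x'$ and $y'$ agree on $H_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Polytope}]
By Lemmas \ref{Coding}(1) and \ref{Radius}, the span of $\ND(X_\zeta)$ is generated by cones $\sigma(u)$, so it is a rational subspace. If it is proper, there is $p\in\Z^d\setminus\{0\}$ such that every $u$ with $\ip up\neq0$ is deterministic. By Lemma \ref{Radius}, the set $B(0,r)\cap H_u$ codes $\{0\}$ for all these $u$.

We now slide a polytope along $p$, in the spirit of \cite{BL,CK}. Let $E=B(0,r)\cap\Z^d$ and $Z=\sum_{e\in E}[-e,e]$. We claim that $Z$ codes $Z+p$. If not, take $x,y\in X_\zeta$ which agree on $Z$ and not on $Z+p$. Let $\lambda>0$ be the least number such that $Z'=Z+\lambda p$ contains a site where they differ. Among these sites, choose $m$ so that the smallest face of $Z'$ containing $m$ has maximal dimension. By minimality of $\lambda$, the site $m$ lies on a facet whose outer normal $u$ satisfies $\ip up>0$.

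Let $e\in E\cap H_u$. At the points of this facet, the summand coming from $[-e,e]$ is $-e$. So the segment $[m,m+2e]$ lies in $Z'$. The smallest face containing its midpoint $m+e$ contains $m$, and it is not contained in the facet. It is therefore strictly larger than the smallest face containing $m$, and $x_{m+e}=y_{m+e}$. Since $E\cap H_u$ codes $\{0\}$, we get $x_m=y_m$, a contradiction.

Thus $S^p$ induces a map on the finite set of patterns of $X_\zeta$ with support $Z\cap\Z^d$. This map is onto, so it has finite order $q$. Then $S^{qp}$ is the identity of $X_\zeta$, which contradicts aperiodicity.
\end{proof}

The last theorem of \cite{Ca} states that the normalizer of an aperiodic reduced primitive polytope substitution is virtually generated by the shift action, provided that there are $d$ linearly independent nondeterministic directions. By Theorem \ref{Polytope}, this hypothesis always holds.

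\begin{corollary}\label{Normalizer}
Let $\zeta$ be an aperiodic reduced primitive polytope substitution, in the sense of \cite{Ca}. Then the shift action has finite index in the normalizer group of $X_\zeta$.
\end{corollary}

For a general subshift, the group $\vec N(X)\leq GL(d,\Z)$ of linear parts of the normalizer preserves $\ND(X)$, acting by inverse transposition \cite{Ca}. This group can be infinite for minimal subshifts \cite{CP}. Theorem \ref{Main} describes $\ND(X)$ alone, which leaves the following question.

\begin{question}
Which pairs $(\ND(X),\vec N(X))$ are realized by minimal aperiodic $\Z^d$-subshifts?
\end{question}

\end{document}
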